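\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mean}[2]{\bigl\langle #1\bigr\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp Bloch theorems]{Sharp Bloch theorems and asymptotically exact Landau constants for algebroid multifunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F(z)$ be the set of roots of $w^n+a_1(z)w^{n-1}+\dots+a_n(z)$, where the $a_j$ are holomorphic on the unit disk. For every plane set $S$ and every $n$, we determine up to absolute constants how large $|a_1'(0)|$ can be when $F$ takes its values in $S$. If $a_1'(0)=1$, then the image of $F$ contains a disk of radius $c/n$ apart from a small lemniscate, and it contains a whole disk of radius $cn^{-3/2}$, as conjectured by Ransford. For the normalization $F(0)=\{0\}$, $a_k'(0)=1$, we show that the Landau constant has order $n^{-1/2-1/k}$, and we find its exact asymptotic value whenever $k\to\infty$. For $k=n$ this value is $(2\pi e/(3\sqrt3\,n))^{1/2}$, and the same formula holds for spectra of holomorphic matrix functions. Multifunctions omitting a triangular lattice are asymptotically extremal, in line with Rademacher's conjecture for $n=1$.
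\end{abstract}

\maketitle

\section{Introduction}

We write $\DD$ for the open unit disk and $D(b,s)$ for the open disk of centre $b$ and radius $s$. The \emph{inradius} $\rho(S)$ of a set $S\subset\CC$ is the supremum of the radii of the disks that it contains. The letters $c,C$ stand for positive absolute constants.

Landau's constant $L$ is the infimum of $\rho(f(\DD))$ over holomorphic functions $f$ on $\DD$ with $f'(0)=1$. Rademacher \cite{Ra43} obtained $L\le0.5433$ from the universal covering of the complement of a triangular lattice, and conjectured that this example is extremal. Wikstr\"om \cite{Wi26} has recently shown that $L>0.51$.

An \emph{algebroid multifunction} of degree $n$ on $\DD$ assigns to each $z$ the multiset $F(z)=\{w_1(z),\dots,w_n(z)\}$ of roots of
\[
P(z,w)=w^n+a_1(z)w^{n-1}+\dots+a_n(z),
\]
where $a_1,\dots,a_n$ are holomorphic on $\DD$. Its image $F(\DD)$ is the union of the sets $F(z)$. Following work of Lacasse and Ransford \cite{LR00}, Guillot and Ransford \cite{GR05} proved that
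\[
L_n:=\inf\{\rho(F(\DD)):\deg F=n,\ a_1'(0)=1\}
\]
is positive. They asked whether $L_n\ge c/n$; see also \cite[Problem~H]{BR18}. Ransford \cite{Ra26} showed that the answer is no, by proving that
\[
2^{-15n}n^{-6n}<L_n\le Cn^{-3/2},
\]
and he conjectured that the upper bound has the right order.

Our first theorem shows that a disk of radius $c/n$ is covered after all, provided that a small exceptional set is allowed. It also gives the price of making this set smaller.

\begin{theorem}\label{T:cover}
There is an absolute constant $c>0$ with the following property. Let $F$ be an algebroid multifunction of degree $n$ on $\DD$ with $a_1'(0)=1$. Let $t\ge2$, and put
\[
R:=\frac{c}{n\sqrt t},\qquad m:=\lfloor n/t\rfloor .
\]
Then there are a closed disk $D$ of radius $R$ and a monic polynomial $p$ of degree $m$ such that
\[
F(\DD)\supset\{w\in D:|p(w)|\ge(e^{-t}R)^m\}.
\]
\end{theorem}

By Cartan's lemma, the values in $D$ omitted by $F$ lie in at most $n/t$ disks whose radii add up to at most $2e^{1-t}R$. For $t=n+1$ we have $m=0$, and no value in $D$ is omitted. Thus $L_n\ge cn^{-3/2}$, which is Ransford's conjecture.

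Lemniscates are the right exceptional sets, because Theorem~\ref{T:cover} has a converse. Define $\rho_n(S)$ to be the supremum of the numbers $R$ for which
\[
S\supset\{w\in D:|p(w)|\ge(R/10)^m\}
\]
for some closed disk $D$ of radius $R$ and some monic polynomial $p$ of degree $m\le n/2$. If there is no such $R$, put $\rho_n(S):=0$. Since $\rho_1=\rho$, the case $n=1$ of the next result is the classical Bloch--Landau theorem.

\begin{theorem}\label{T:sets}
For every non-empty set $S\subset\CC$ and every $n\ge1$,
\[
\frac{n\rho_n(S)}{160}\le\sup\{|a_1'(0)|:\deg F=n,\ F(\DD)\subset S\}\le Cn\rho_n(S).
\]
\end{theorem}

We turn next to exact constants, and allow any coefficient to be normalized. For $1\le k\le n$, set
\[
L_{n,k}:=\inf\{\rho(F(\DD)):\deg F=n,\ F(0)=\{0\},\ a_k'(0)=1\},
\]
so that $L_{1,1}=L$. Some restriction on $F(0)$ is necessary when $k\ge2$, as is shown by $(w-M)^{n-1}(w+\epsilon z)$ with $M$ large. The dependence of Landau constants on the size of $F(0)$ was observed in \cite{LR00}. Let
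\[
\vartheta:=\frac{2\pi}{3\sqrt3}
\]
be the density of the thinnest covering of the plane by equal disks.

\begin{theorem}\label{T:exact}
With the convention $0^0=1$, put
\[
\lambda_{n,k}:=\sqrt{e\vartheta}\,\Bigl(1-\frac kn\Bigr)^{(n-k)/(2k)}n^{-1/2-1/k}.
\]
Then $c\le L_{n,k}/\lambda_{n,k}\le C$ for $1\le k\le n$, and
\[
L_{n,k}/\lambda_{n,k}\to1\quad\text{as $k\to\infty$, uniformly in $n\ge k$.}
\]
In particular, $L_{n,n}\sim\sqrt{e\vartheta/n}$.
\end{theorem}

The asymptotically extremal multifunctions that we construct omit a triangular lattice. In this sense, the analogue of Rademacher's conjecture holds in the limit $k\to\infty$.

The basic example of an algebroid multifunction is the spectrum $\sigma(A(z))$ of a holomorphic $n\times n$ matrix function $A$ on $\DD$. Let $L_n^{\sigma}$ be the infimum of the inradius of $\bigcup_{z\in\DD}\sigma(A(z))$ over all such $A$ for which $A(0)=0$ and $A'(0)$ has spectral radius $1$. Again $L_1^\sigma=L$.

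\begin{theorem}\label{T:spec}
We have
\[
\lim_{n\to\infty}\sqrt n\,L_n^{\sigma}=\sqrt{\frac{2\pi e}{3\sqrt3}}\approx1.813 .
\]
\end{theorem}

As in \cite{Ra26}, and in the work of Cherry and Eremenko \cite{CE11} on curves omitting hyperplanes, we start from the fact that $\log|P(\cdot,b)|$ is harmonic when $b$ is omitted. To prove Theorem~\ref{T:cover}, we average a truncated form of this information over the omitted set. Theorems~\ref{T:exact} and~\ref{T:spec} combine the resulting estimate with Kershner's covering theorem \cite{Ke39} and Lagrange interpolation.

\section{Proof of Theorem~\ref{T:cover}}

Let $\mean{f}{r}$ denote the mean of $f$ on the circle $|z|=r$. For $0<r<1$, set
\begin{align*}
T(r)&:=\Bigl\langle\sum_j|w_j|^2\Bigr\rangle_r-\sum_j|w_j(0)|^2,\\
N(r,w)&:=\mean{\log|P(\cdot,w)|}{r}-\log|P(0,w)|\qquad(w\notin F(0)).
\end{align*}
The function $N$ is non-negative and non-decreasing in $r$. Let $N_s(r,b)$ be the area mean of $N(r,\cdot)$ over $D(b,s)$. The area mean of $\log|\cdot|$ over $D(w,s)$ is
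\[
U_s(w):=\begin{cases}\log s+\frac12(|w|^2/s^2-1),&|w|\le s,\\ \log|w|,&|w|\ge s.\end{cases}
\]
Hence
\begin{equation}\label{E:Ns}
N_s(r,b)=\mean{u_b}{r}-u_b(0),\quad\text{where}\quad u_b(z):=\sum_jU_s(b-w_j(z)).
\end{equation}
The function $u_b$ is continuous. It is subharmonic, being an average of the functions $\log|P(\cdot,w)|$.

The first lemma integrates the counting function with respect to area, a device familiar from the work of Alexander, Taylor and Ullman \cite{ATU72}.

\begin{lemma}\label{L:T}
For $0<r<1$, $s>0$ and $b\in\CC$, we have
\begin{gather}
\int_\CC N(r,w)\,dA(w)=\frac\pi2T(r),\label{E:area}\\
T(r)\ge r^2|a_1'(0)|^2/n,\label{E:Tlow}\\
N_s(r,b)\le n\sqrt{1+T(r)/(ns^2)}.\label{E:Nup}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $s$ is so large that $F(z)\subset D(0,s)$ for $|z|\le r$. Then $N(r,w)=0$ for $|w|\ge s$, and \eqref{E:Ns} gives $N_s(r,0)=T(r)/(2s^2)$. This proves \eqref{E:area}.

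In particular, $T(r)\ge0$ for every algebroid multifunction. Apply this to $F+a_1/n$. Since $\sum_j|w_j+a_1/n|^2=\sum_j|w_j|^2-|a_1|^2/n$, we obtain
\[
nT(r)\ge\mean{|a_1|^2}{r}-|a_1(0)|^2\ge r^2|a_1'(0)|^2 .
\]

Finally, let $s$ be arbitrary, and put $y:=1+T(r)/(ns^2)$ and $s':=s\sqrt y$. We have $U_s\le U_{s'}\le U_s+\log(s'/s)$. By \eqref{E:Ns} and \eqref{E:area},
\[
N_s(r,b)\le N_{s'}(r,b)+n\log\sqrt y\le\frac{T(r)}{2s^2y}+n\log\sqrt y\le\frac n2+n\log\sqrt y,
\]
and this is at most $n\sqrt y$.
\end{proof}

For the rest of this section, let $t\ge2$, $m:=\lfloor n/t\rfloor$ and $s:=4\sqrt t$. Put $g(w):=U_s(w)-\log|w|$, so that
\[
0\le g(w)\le\log^+(s/|w|).
\]
Call a set $E\subset\CC$ \emph{thick} if, for every closed disk $D$ of radius $1$ and every monic polynomial $p$ of degree $m$, there is a point $b\in E\cap D$ with $|p(b)|\ge e^{-tm}$. When $m=0$, this just says that $E$ meets every closed disk of radius~$1$.

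\begin{lemma}\label{L:nu}
A thick set $E$ carries a discrete positive measure $\nu$ such that, for all $w\in\CC$ and $V>0$,
\begin{gather}
\nu(D(w,s))\ge\pi s^2/4,\label{E:nu1}\\
\int\min\{g(b-w),V\}\,d\nu(b)\le Ct(1+V/n).\label{E:nu2}
\end{gather}
\end{lemma}

\begin{proof}
Let $q\in\ZZ+i\ZZ$. By thickness, $E\cap\overline D(q,1)$ has at least $m+1$ points. Choose a subset $Y_q$ of $m+1$ of them whose product of mutual distances is at least half of the supremum of such products. Then
\begin{equation}\label{E:Fekete}
\prod_{b\in Y_q\setminus\{b^*\}}|b^*-b|\ge\tfrac12e^{-tm}\qquad(b^*\in Y_q).
\end{equation}
Otherwise thickness, applied to the polynomial with zero set $Y_q\setminus\{b^*\}$, would provide a replacement for $b^*$ that more than doubles the product. Let $\nu_q$ be the uniform probability measure on $Y_q$, and let $\nu:=\sum_q\nu_q$.

The unit squares centred at the points $q$ with $|q-w|<s-1$ cover $D(w,s-2)$. So there are at least $\pi(s-2)^2\ge\pi s^2/4$ such points, which gives \eqref{E:nu1}.

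If $|q-w|\ge2$, then $|b-w|\ge|q-w|/2$ on $Y_q$. These points $q$ contribute to \eqref{E:nu2} at most
\[
\sum_{|q-w|\ge2}\log^+\frac{2s}{|q-w|}\le Cs^2=16Ct .
\]
At most $16$ points $q$ remain. Fix one of them, and let $b^*$ be a point of $Y_q$ nearest to $w$. Every other $b\in Y_q$ satisfies $|b-w|\ge|b-b^*|/2$, so $g(b-w)\le\log(2s/|b-b^*|)$. We bound the term at $b^*$ by $V$. Using \eqref{E:Fekete} and $m+1>n/t$, we get
\[
\int\min\{g(b-w),V\}\,d\nu_q(b)\le\frac{V+m\log(2s)+tm+\log2}{m+1}\le\frac{Vt}n+Ct.\qedhere
\]
\end{proof}

The following estimate underlies all four theorems.

\begin{lemma}\label{L:main}
If $F$ has degree $n$ and $E:=\CC\setminus F(\DD)$ is thick, then
\[
T(r)\le\frac{Cnt}{(1-r)^2}\qquad(0<r<1).
\]
\end{lemma}

\begin{proof}
Put $y(r):=1+T(r)/(ns^2)$. By \eqref{E:area}, this function is non-decreasing. Fix $0<r<r'<1$, and set
\[
W:=n\sqrt{y(r')},\qquad V:=\frac{4W}{r'-r}.
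\]
Let $b\in E$. Since $\log|P(\cdot,b)|$ is harmonic, the function
\[
v_b(z):=\sum_jg(b-w_j(z))=u_b(z)-\log|P(z,b)|
\]
is non-negative and subharmonic, and \eqref{E:Ns} holds with $v_b$ in place of $u_b$. We claim that
\begin{equation}\label{E:trunc}
N_s(r,b)\le\mean{\min\{v_b,V\}}{r}+\min\{v_b(0),V\}.
\end{equation}
By \eqref{E:Nup}, we have $N_s(r,b)\le N_s(r',b)\le W$. This proves \eqref{E:trunc} if $v_b(0)\ge W$. If $v_b(0)<W$, then $\mean{v_b}{r'}\le2W$, and the Poisson integral gives
\[
v_b(z)\le\frac{r'+r}{r'-r}\,2W\le V\qquad(|z|=r).
\]
As $N_s(r,b)\le\mean{v_b}{r}$, the claim holds in this case too.

Now integrate \eqref{E:trunc} against the measure $\nu$ of Lemma~\ref{L:nu}. By \eqref{E:area} and \eqref{E:nu1}, the left side gives at least $\pi T(r)/8$. On the right we use
\[
\min\{v_b(z),V\}\le\sum_j\min\{g(b-w_j(z)),V\}
\]
and \eqref{E:nu2}, which give at most $2Cnt(1+V/n)$. Since $s^2=16t$, it follows that
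\[
y(r)\le\frac{C\sqrt{y(r')}}{r'-r}\qquad(0<r<r'<1).
\]
Apply this to consecutive terms of the sequence $r_j:=r+(1-2^{-j})(1-r)/2$. The numbers $y(r_j)$ are bounded, so $2^{-j}\log y(r_j)\to0$, and iteration yields
\[
\log y(r)\le\sum_{j\ge0}2^{-j}\log\frac{2^{j+2}C}{1-r}\le2\log\frac1{1-r}+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cover}]
Suppose that, for some $R>0$, there are no $D$ and $p$ as in the statement. Then the set omitted by $F/R$ is thick. Applying \eqref{E:Tlow} and Lemma~\ref{L:main} to $F/R$ with $r=1/2$, we obtain $1/(4nR^2)\le4Cnt$. This is false for $R=c/(n\sqrt t)$ if $c$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{T:sets}}

The lower bound adapts the Rouch\'e construction of \cite[Lemma~3.1]{Ra26}, with a lemniscate in place of a finite set.

\begin{lemma}\label{L:converse}
Let $p$ be a monic polynomial of degree $m\le n/2$. There is an algebroid multifunction $F$ of degree $n$ with $a_1'(0)\ge n/160$ and
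\[
F(\DD)\subset\{w\in\DD:|p(w)|\ge10^{-m}\}.
\]
\end{lemma}

\begin{proof}
If $m=0$, take $P=(w+z)^n$. Otherwise $n\ge2$, and on replacing $p$ by a power of itself we may assume that $n/4<m\le n/2$. Let $\zeta_1,\dots,\zeta_m$ be the zeros of $p$. By Chebyshev's lower bound for monic polynomials on an interval, there is an $x\in[1/2,1]$ with
\[
\prod_j\bigl|x-|\zeta_j|\bigr|\ge8^{-m}.
\]
Put
\[
p_1(w):=\prod_{|\zeta_j|<x}(w-\zeta_j),\qquad\mu:=\prod_{|\zeta_j|<x}(x-|\zeta_j|).
\]
Then $|p_1|\ge\mu$ on $|w|=x$, and $|p_1|\le8^m\mu|p|$ on $|w|\le x$.

Let $q:=n-\deg p_1$, so that $n/2\le q<4m$, and let $\delta:=1/80$. Since $(x+\delta)/(x-\delta)\le41/39$ and $(41/39)^4<5/4$, we have
\[
\eta:=(4/5)^m\mu(x+\delta)^q<\mu(x-\delta)^q .
\]
Define
\[
P(z,w):=p_1(w)(w+\delta z)^q-\eta .
\]
By Rouch\'e's theorem, all $n$ roots lie in $D(0,x)$ when $z\in\DD$. At each root $|p_1(w)|\ge(4/5)^m\mu$, and therefore $|p(w)|\ge10^{-m}$. Finally, $a_1'(0)=q\delta\ge n/160$.
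\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sets}]
Replacing $F$ by $\lambda F+b$ multiplies $a_1'(0)$ by $\lambda$. The lower bound therefore follows from Lemma~\ref{L:converse}, and the upper bound from Theorem~\ref{T:cover} with $t=\log10$.
\end{proof}

\section{Proof of Theorem~\ref{T:exact}}

Write $U:=U_1$, and note that $U(w)\ge\max\{\log|w|,-1/2\}$. Consider sets $X_n$ of $n$ points, where $n\to\infty$, possibly along a subsequence. We call $(X_n)$ \emph{regular} if
\begin{itemize}
\item $X_n\subset D(0,1+o(1))$;
\item distinct points of $X_n$ are at least $\eta/\sqrt n$ apart, for some fixed $\eta>0$;
\item the uniform probability measures on $X_n$ converge weakly to normalized area measure on $\DD$.
\end{itemize}
The nodal polynomial and the Lagrange basis of $X_n$ are
\[
\Pi_n(w):=\prod_{b\in X_n}(w-b),\qquad\ell_b(w):=\frac{\Pi_n(w)}{(w-b)\Pi_n'(b)}\quad(b\in X_n).
\]
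The first lemma is a standard piece of potential theory.

\begin{lemma}\label{L:regular}
If $(X_n)$ is regular, then, uniformly in $w\in\CC$ and $b\in X_n$,
\begin{gather}
\min\{1,\dist(w,X_n)\}\,e^{nU(w)-o(n)}\le|\Pi_n(w)|\le e^{nU(w)+o(n)},\label{E:Pi}\\
|\ell_b(w)|\le e^{nU(w)-nU(b)+o(n)}.\label{E:ell}
\end{gather}
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1$. We have
\[
\frac1n\sum_{b\in X_n}\log\max\{|w-b|,\epsilon\}=U(w)+O(\epsilon^2)+o(1)
\]
uniformly on $\CC$. On compact sets this follows from weak convergence and equicontinuity, and near infinity both the left side and $U(w)$ equal $\log|w|+O(1/|w|)$. As $\epsilon$ is arbitrary, both $|\Pi_n(w)|$ and $|\Pi_n(w)/(w-b)|$ are at most $e^{nU(w)+o(n)}$.

By a comparison of areas, for $j\ge2$ the $j$th nearest point of $X_n$ to $w$ is at distance at least $(\eta/8)\sqrt{j/n}$. Removing the truncation at $\epsilon$ from all terms but the nearest one therefore lowers the sum by at most
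\[
\sum_{j\ge2}\log^+\frac{8\epsilon\sqrt n}{\eta\sqrt j}=O(\epsilon^2n).
\]
This gives the lower bound in \eqref{E:Pi}. Letting $w\to b$ there, we obtain $|\Pi_n'(b)|\ge e^{nU(b)-o(n)}$, and \eqref{E:ell} follows.
\end{proof}

Kershner's theorem \cite{Ke39} states that the least number of disks of radius $\epsilon$ needed to cover a unit square is asymptotic to $\vartheta/(\pi\epsilon^2)$ as $\epsilon\to0$. We use it to prove a polynomial counterpart of the sampling theorem for the Fock space \cite{SW92}.

\begin{lemma}\label{L:sampling}
Let $0<\gamma<1$. There are constants $K_n=e^{o(n)}$, depending only on $n$ and $\gamma$, with the following property. Suppose that $E$ meets every closed disk of radius $\gamma\sqrt{\vartheta/n}$, and that $Q$ is a polynomial of degree less than $n$ with $|Q(b)|\le|b|^{n-1}$ on $E$. Then
\[
|Q(w)|\le K_ne^{nU(w)}\qquad(w\in\CC).
\]
\end{lemma}

\begin{proof}
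For each $n$ the best constant is finite, as one sees by interpolating at points of $E$ within distance $2$ of $5,10,\dots,5n$. It is therefore enough to obtain a bound $e^{o(n)}$ along an arbitrary sequence of such sets $E_n$.

Fix $\gamma'\in(\gamma,1)$. Let $E_n'$ be a maximal subset of $E_n$ whose points are at least $(\gamma'-\gamma)\sqrt{\vartheta/n}$ apart. The closed disks of radius $\gamma'\sqrt{\vartheta/n}$ about its points cover the plane. Tile the plane by squares of area $\pi M/n$, where $M$ is a positive integer. The disks whose centres are interior to a given tile cover that tile, except for a margin of width $\sqrt{\vartheta/n}$. By Kershner's theorem their number is at least $(1-\epsilon_M)M/\gamma'^2$, where $\epsilon_M$ is independent of $n$ and tends to $0$ as $M\to\infty$. Fix $M$ so that this number is at least $M$.

Keep exactly $M$ points of $E_n'$ from the interior of each tile, and let $X_n$ consist of the $n$ retained points nearest to the origin. Then $(X_n)$ is regular. We have $Q=\sum_{b\in X_n}Q(b)\ell_b$ and $|b|^{n-1}\le\sqrt e\,e^{nU(b)}$, so the result follows from \eqref{E:ell}.
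\end{proof}

If $F(0)=\{0\}$ and $b\notin F(\DD)$, then $b\ne0$, and we can write
\[
\frac{P(z,b)}{b^n}=\exp\Bigl(\sum_{j\ge1}c_j(b)z^j\Bigr)\qquad(z\in\DD).
\]

\begin{lemma}\label{L:coeff}
Suppose that $F$ has degree $n$, that $F(0)=\{0\}$, and that $\rho(F(\DD))<2/\sqrt n$. Then, for $b\notin F(\DD)$, $j\ge1$ and $0<r<1$,
\[
|c_j(b)|\le\frac{4n}{r^j}\log\Bigl(1+\frac{C_r}{|b|}\Bigr)\le\frac{4C_rn}{r^j|b|},
\]
where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:main} applies to $(\sqrt n/2)F$ with $t=n+1$. For $F$ itself, it gives $T(r)\le C_r^2n$. Put $h(z):=\log|P(z,b)/b^n|$. Then $h^+\le\sum_i\log(1+|w_i|/|b|)$, so by concavity and the Cauchy--Schwarz inequality,
\[
\mean{h^+}{r}\le n\log\Bigl(1+\frac{\sqrt{T(r)/n}}{|b|}\Bigr).
\]
As $h$ is harmonic and $h(0)=0$, we have $|c_j(b)|r^j\le2\mean{|h|}{r}=4\mean{h^+}{r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
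By scaling, $L_{n,k}$ is the infimum of the ratio $\rho(F(\DD))/|a_k'(0)|^{1/k}$ over all $F$ with $F(0)=\{0\}$ and $a_k'(0)\ne0$. Such an $F$ has a non-constant local branch, so its image has positive inradius. The example $w^n+zw^{n-k}$ shows that $L_{n,k}<\infty$. Define
\[
\Phi(\alpha):=e^{-1/2}(1-\alpha)^{-(1-\alpha)/(2\alpha)}.
\]
This function extends continuously to $[0,1]$, with $\Phi(0)=1$, $\Phi(1)=e^{-1/2}$ and $0<\Phi\le1$. In this notation,
\[
\lambda_{n,k}=\frac{\sqrt{\vartheta/n}}{n^{1/k}\,\Phi(k/n)} .
\]
We shall see in \eqref{E:ak} that each $L_{n,k}$ is positive. It then suffices to consider sequences of pairs $(n,k)$ with $n\to\infty$ and $k/n\to\alpha\in[0,1]$. Along such a sequence, we must show that $L_{n,k}/\lambda_{n,k}$ stays away from $0$ and $\infty$, and tends to $1$ if $k\to\infty$. Note that $n^{1/k}\to1$ if $\alpha>0$.

\medskip\noindent\emph{The lower bound.}
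Fix $0<\gamma<1$. We may assume that $\rho(F(\DD))$ is finite, and scale $F$ so that
\begin{equation}\label{E:scale}
\rho(F(\DD))=\gamma^2\sqrt{\vartheta/n}.
\end{equation}
The omitted set $E$ then meets every closed disk of radius $\gamma\sqrt{\vartheta/n}$, and this radius is less than $2/\sqrt n$. Put
\[
Q(w):=\frac{\partial P}{\partial z}(0,w)=\sum_{j=1}^na_j'(0)w^{n-j}.
\]
For $b\in E$ we have $Q(b)=b^nc_1(b)$, so Lemma~\ref{L:coeff} with $r=1/2$ gives
\begin{equation}\label{E:QE}
|Q(b)|\le Cn|b|^{n-1}\qquad(b\in E).
\end{equation}
By Lemma~\ref{L:sampling},
\begin{equation}\label{E:QC}
|Q(w)|\le CnK_ne^{nU(w)}\qquad(w\in\CC).
\end{equation}
Apply Cauchy's estimate on $|w|=\sqrt{1-k/n}$, or evaluate at $0$ if $k=n$. This yields
\begin{equation}\label{E:ak}
|a_k'(0)|\le CnK_n\Phi(k/n)^k .
\end{equation}
If $\alpha>0$, then $(CnK_n)^{1/k}\to1$, and the required lower bound follows on letting $\gamma\to1$.

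If $\alpha=0$, we must remove the factor $K_n$. Put $f(w):=Q(w)/(nw^n)$. In the region $|w|\ge1$ we have $|f|\le e^{o(n)}$ by \eqref{E:QC}, and $|f|\le C$ at the points of $E$ by \eqref{E:QE}. Fix $\epsilon>0$. We claim that, for large $n$,
\begin{equation}\label{E:fbound}
|f(w_0)|\le\max\{1,2eC\}\qquad(|w_0|=1+\epsilon).
\end{equation}
Let $\beta:=n/400$, and let $M$ be the maximum of $|f(w)|e^{-\beta|w-w_0|^2}$ on $\overline D(w_0,\epsilon)$, attained at $w_*$ say. Clearly $|f(w_0)|\le M$. If $|w_*-w_0|\ge\epsilon/2$, then $M\le1$ for large $n$. Otherwise consider the holomorphic function
\[
G(\zeta):=f(w_*+\zeta)\exp\bigl(-\beta|w_*-w_0|^2-2\beta\,\overline{(w_*-w_0)}\,\zeta\bigr).
\]
We have $|G(0)|=M$. For large $n$ and $|\zeta|\le20/\sqrt n$,
\[
|G(\zeta)|=|f(w_*+\zeta)|\,e^{-\beta|w_*+\zeta-w_0|^2}e^{\beta|\zeta|^2}\le eM .
\]
Schwarz's lemma gives $|G(\zeta)-G(0)|\le(e+1)M/10\le M/2$ for $|\zeta|\le2/\sqrt n$. Choosing such a $\zeta$ with $w_*+\zeta\in E$, we get $M/2\le|G(\zeta)|\le eC$. This proves \eqref{E:fbound}.

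The coefficient of $w^{-k}$ in $f$ is $a_k'(0)/n$. Hence $|a_k'(0)|\le Cn(1+\epsilon)^k$, and
\[
L_{n,k}\ge\frac{\gamma^2\sqrt{\vartheta/n}}{(1+\epsilon)(Cn)^{1/k}}
\]
for large $n$. Since $\Phi(k/n)\to1$, and $\gamma$ and $\epsilon$ are arbitrary, this is the required lower bound.

\medskip\noindent\emph{The upper bound.}
Let $\Lambda_n$ be a triangular lattice of covering radius $\sqrt{\vartheta/n}$, translated so that $0$ is the centre of one of its triangles. It has $n/\pi$ points per unit area. Let $X_n$ consist of its $n$ points nearest to $0$. Then $(X_n)$ is regular, and
\begin{equation}\label{E:outer}
|b|\ge1-o(1),\qquad U(b)=\log|b|+o(1)\qquad(b\in\Lambda_n\setminus X_n),
\end{equation}
uniformly in $b$. If $F$ omits $\Lambda_n$, then $\rho(F(\DD))\le\sqrt{\vartheta/n}$. Fix $0<x<1$.

Suppose first that $\alpha>0$. Put $m:=\lfloor xn\rfloor$, and write $\Pi_m(w)=\sum_jd_jw^j$. We claim that there is an index $j=j(n)$ with
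\begin{equation}\label{E:index}
j=(1-\alpha)m+o(n),\qquad|d_j|\ge\Phi(\alpha)^{\alpha m}e^{-o(n)}.
\end{equation}
If $\alpha=1$, take $j=0$ and use \eqref{E:Pi} at $w=0$. If $\alpha<1$, put $r:=\sqrt{1-\alpha}$ and choose $j$ to maximize $|d_j|r^j$. The circle $|w|=r$ contains a point at distance at least $c/\sqrt m$ from $X_m$. So \eqref{E:Pi} and Cauchy's estimate give
\[
|d_j|r^j\ge e^{mU(r)-o(m)},\qquad|d_j|(r')^j\le e^{mU(r')+o(m)}\quad(r'>0).
\]
Every limit point $\xi$ of $j/m$ thus satisfies $\xi\log(r'/r)\le U(r')-U(r)$ for all $r'>0$. Hence $\xi=rU'(r)=1-\alpha$, and \eqref{E:index} follows.

For large $n$ we have $j\le n-k$ and $m-j<k$. Therefore, for any $\kappa>0$,
\[
P(z,w):=w^n+\kappa z\,w^{n-k-j}\,\Pi_m(w)
\]
is a monic polynomial of degree $n$ in $w$, with $P(0,w)=w^n$ and $a_k'(0)=\kappa d_j$. For $b\in X_m$ we have $P(z,b)=b^n\ne0$. For $b\in\Lambda_m\setminus X_m$, the estimates \eqref{E:Pi} and \eqref{E:outer} give
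\[
|b^{n-k-j}\Pi_m(b)|\le e^{o(n)}|b|^n .
\]
We can thus choose $\kappa=e^{-o(n)}$ so that $F$ omits $\Lambda_m$. Since $\alpha m\le k$ for large $n$, and $\Phi\le1$, we conclude that
\[
L_{n,k}\le(1+o(1))\frac{\sqrt{\vartheta/m}}{\Phi(\alpha)}.
\]
Letting $x\to1$ gives the required upper bound.

Now suppose that $\alpha=0$. Put $\Delta:=U(x)-\log x>0$, so that $\log|b|\le U(b)-\Delta$ for $|b|\le x$. Choose $\delta>0$ with
\[
\delta(2+\Delta)<\frac\Delta4,\qquad\delta\log\frac{1+x}{1-x}<\frac\Delta4 .
\]
Let $q:=\lfloor\delta n/k\rfloor$, and define $P:=P_0+H$, where
\begin{align*}
P_0(z,w)&:=w^{n-kq}(w^k+x^kz)^q,\\
H(z,w)&:=\sum_{b\in X_n,\ |b|\le x}\bigl(b^n-P_0(z,b)\bigr)\ell_b(w).
\end{align*}
Then $P$ is monic of degree $n$ in $w$, and $P(0,w)=w^n$. For $z\in\DD$ and $|b|\le x$,
\[
|b^n-P_0(z,b)|\le2^{q+1}|b|^{n-kq}\le2e^{nU(b)-3\Delta n/4}.
\]
By \eqref{E:ell}, for large $n$,
\begin{equation}\label{E:H}
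|H(z,w)|\le e^{nU(w)-\Delta n/2}\qquad(z\in\DD,\ w\in\CC).
\end{equation}

We check that $F$ omits $\Lambda_n$ when $n$ is large. If $b\in X_n$ and $|b|\le x$, then $P(z,b)=b^n\ne0$. If $b\in X_n$ and $|b|>x$, then $P(z,b)=P_0(z,b)\ne0$. If $b\in\Lambda_n\setminus X_n$, then $|b|\ge(1+x)/2$, and \eqref{E:outer} and \eqref{E:H} give
\[
|P_0(z,b)|\ge|b|^n\Bigl(\frac{1-x}{1+x}\Bigr)^q\ge|b|^ne^{-\Delta n/4}>|H(z,b)| .
\]

Finally, \eqref{E:H} and Cauchy's estimate show that $|a_k'(0)-qx^k|\le e^{-\Delta n/2}$. As $k=o(n)$, it follows that $|a_k'(0)|\ge\delta nx^k/(2k)$ for large $n$. Hence
\[
L_{n,k}\le\frac1x\Bigl(\frac{2k}{\delta}\Bigr)^{1/k}\frac{\sqrt{\vartheta/n}}{n^{1/k}}.
\]
The factor $(2k/\delta)^{1/k}$ is bounded, and tends to $1$ if $k\to\infty$. Since $x<1$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{T:spec}}

For the upper bound, let $F$ be admissible in the definition of $L_{n,n}$. The functions $a_j(z^n)/z^j$ are holomorphic on $\DD$. Let $A(z)$ be $z$ times the companion matrix of the monic polynomial with these coefficients. Then $A(0)=0$ and $\sigma(A(z))=F(z^n)$, and $A'(0)$ has characteristic polynomial $w^n+1$. Hence
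\[
L_n^\sigma\le L_{n,n}\sim\sqrt{e\vartheta/n}.
\]

For the lower bound we first estimate the traces of the powers of $A'(0)$.

\begin{lemma}\label{L:traces}
Fix $0<\gamma<1$ and $0<x<\sqrt e$. Let $A$ be a holomorphic $n\times n$ matrix function on $\DD$ with $A(0)=0$, and suppose that $F(z):=\sigma(A(z))$ satisfies \eqref{E:scale}. Put $\tau_j:=\tr\bigl(A'(0)^j\bigr)$. Then, as $n\to\infty$, uniformly in $A$,
\[
\sum_{j=1}^n\frac{|\tau_j|}{j}\,x^j=O(\sqrt n\log n).
\]
\end{lemma}

\begin{proof}
Let $E$ be the omitted set, and choose $r<1$ with $x<r\sqrt e$. For $b\in E$ and small $z$,
\[
\sum_{j\ge1}c_j(b)z^j=\log\det\bigl(I-A(z)/b\bigr)=-\sum_{i\ge1}\frac{\tr\bigl(A(z)^i\bigr)}{ib^i}.
\]
Since $A(z)=zA'(0)+O(z^2)$, it follows that $b^jc_j(b)=Q_j(b)$, where $Q_j$ is a polynomial of degree less than $j$ with $Q_j(0)=-\tau_j/j$. By Lemma~\ref{L:coeff},
\[
|Q_j(b)|\le4C_rnr^{-j}|b|^{j-1}\qquad(b\in E).
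\]
The set $\sqrt{n/j}\,E$ meets every closed disk of radius $\gamma\sqrt{\vartheta/j}$. Apply Lemma~\ref{L:sampling}, with $j$ in place of $n$, to a multiple of $Q_j(\sqrt{j/n}\,w)$, and evaluate at $w=0$. This gives
\[
\frac{|\tau_j|}{j}\le4C_rnr^{-j}\Bigl(\frac jn\Bigr)^{(j-1)/2}K_je^{-j/2}.
\]
As $K_j=e^{o(j)}$, we deduce that
\[
\sum_{j=2}^n\frac{|\tau_j|}{j}\,x^j\le4C_r\sqrt n\sum_{j\ge2}\sqrt j\,K_j\Bigl(\frac{x}{r\sqrt e}\Bigr)^j=O(\sqrt n).
\]
For $j=1$, choose $b\in E$ with $|b|\le2/\sqrt n$. The first inequality of Lemma~\ref{L:coeff} gives $|\tau_1|=|bc_1(b)|=O(\sqrt n\log n)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T:spec}]
Fix $0<\gamma<1$ and $0<x'<x<\sqrt e$. Take an admissible matrix function for which the inradius is finite. This inradius is positive, because the spectrum is not constant. So a scalar multiple $A$ of the given function satisfies \eqref{E:scale}. By Lemma~\ref{L:traces}, the polynomial
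\[
\phi(\zeta):=-\sum_{j=1}^n\frac{\tau_j}{j}\,\zeta^j
\]
is $o(n)$ on $|\zeta|\le x$, uniformly in $A$.

The Taylor polynomial of degree $n$ of $e^{\phi}$ is $\det(I-\zeta A'(0))$. By Cauchy's estimates, the two differ by at most $e^{o(n)}(x'/x)^n$ on $|\zeta|\le x'$, whereas $|e^\phi|\ge e^{-o(n)}$ there. For large $n$, the determinant therefore has no zero in $|\zeta|\le x'$, and the spectral radius of $A'(0)$ is at most $1/x'$. Undoing the scaling, we obtain
\[
L_n^\sigma\ge x'\gamma^2\sqrt{\vartheta/n}
\]
for all large $n$. Now let $\gamma\to1$ and $x'\to\sqrt e$.
\end{proof}

\section{Concluding remarks}

When $S$ is open, the equality of logarithmic capacity and Chebyshev constant identifies the limit of the increasing sequence $\rho_n(S)$. It is the supremum of the radii $R$ of closed disks $D$ for which $D\setminus S$ has capacity less than $R/10$. Capacitary inradii of this kind govern the bottom of the Dirichlet spectrum \cite{MS05}. Theorem~\ref{T:sets} thus describes a passage from the ordinary inradius to a capacitary one as the degree grows.

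For $L_n$, and for $L_{n,k}$ with $k$ fixed, we have determined the order of magnitude but not the asymptotic constant. The proof of Theorem~\ref{T:exact} loses a constant factor in $a_k'(0)$, and taking $k$th roots removes this loss only when $k\to\infty$. In particular, we have not proved that $n^{3/2}L_n$ converges.

\end{document}
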